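\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\cc{{\bf C}}
\def\ff{{\bf F}}
\def\co{\colon\thinspace}
\def\calm{\mathcal{M}}
\def\calz{\mathcal{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On surgery curves for twisted Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmer and Livingston found knots with nonzero signature function that satisfy the Casson-Gordon constraints on a surgery curve of a genus one slice knot. They left open whether the $2$--twisted double of their simplest example, the $(2,-3)$--cable of the trefoil, is slice. We realize the algebraic concordance classes of their knots by surgery curves of twisted doubles that are $(k)$--solvable for any given $k$, and of twisted doubles in homology spheres that are smoothly slice in contractible manifolds. In the other direction, none of their own examples has a topologically slice double. For an arbitrary knot $J$ with nonzero signature function, at most one nonzero multiple of $J$ has a topologically slice $2$--twisted double, and there is a corresponding result for every nonzero twisting.
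\end{abstract}

\maketitle

\section{Introduction.}

A genus one Seifert surface for an algebraically slice knot carries two essential simple closed curves of self-linking zero, its surgery curves. If one of them is slice, ambient surgery gives a slice disk for the knot. Kauffman~\cite[page 226]{Ka} conjectured the converse. Cochran and Davis~\cite{CD1} disproved this with slice knots whose surgery curves both have nonzero signature function. Their knots are not Whitehead doubles, and it is the case of doubles that we study here.

Unless we say otherwise, slice means topologically locally flat slice, and $\mathcal C$ is the corresponding concordance group. We write $-K$ for the concordance inverse of $K$, and $-K_{(p,q)}$ for the inverse of the $(p,q)$--cable of $K$. The Levine-Tristram signature function $\sigma_K$ is defined on the unit circle and averaged at its jumps.

The positively clasped $n$--twisted double $Wh(C,n)$ has Alexander polynomial $n(t-1)^2-t$, and it is algebraically slice exactly when $n=m(m+1)$. If $n=0$ it is always slice~\cite{FQ}. So fix $m\ge1$ and $n=m(m+1)$, let $T$ be the positive torus knot $T_{m,m+1}$, and set
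$$D(J)=Wh(T\# J,\,n).$$
With these conventions both surgery curves of $D(J)$ are concordant to $J$, and every $n$--twisted double is concordant to some $D(J)$. For $m=1$ we have $D(J)=Wh(J,2)$.

When $D(J)$ is slice, Casson-Gordon theory forces many sums of values of $\sigma_J$ to vanish. Gilmer and Livingston~\cite[Theorems 5, 6, 10 and 11]{GL} showed that these conditions, even in their Witt class form, do not force $\sigma_J=0$. Their examples are
\begin{align}
J&=K_{(m,1)}\,\#-K_{(m+1,1)}, && \sigma_K\ne0,\label{fam1}\\
J&=(T_{2,r})_{(2,-r)}, && m=1,\ r\ge3 \text{ odd}.\label{fam2}
\end{align}
The knot~\eqref{fam2} is algebraically concordant to the knot~\eqref{fam1} with $K=-T_{2,r}$. Cochran and Davis~\cite[Theorem 1.6]{CD2} later proved that $D(J)$ is $(1.5)$--solvable, in the sense of~\cite{COT1}, whenever $J$ is algebraically concordant to a knot~\eqref{fam1}. Our first theorem says that suitable representatives of these classes pass the tests of any given order.

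\begin{theorem}\label{realize}
Let $K$ be any knot.
\begin{enumerate}
\item There are a smooth compact contractible $4$--manifold and a knot $J$ in its boundary, algebraically concordant to $K_{(m,1)}\#-K_{(m+1,1)}$, such that $D(J)$ is smoothly slice in that manifold.
\item For every $k\ge1$ there is a knot $J_k\subset S^3$, algebraically concordant to $K_{(m,1)}\#-K_{(m+1,1)}$, such that $D(J_k)$ is $(k)$--solvable.
\end{enumerate}
\end{theorem}

The Casson-Gordon conditions are additive in $J$, as is the condition of Cochran and Davis. Our main theorem shows that sliceness of $D(J)$ behaves quite differently.

\begin{theorem}\label{main}
There is a homomorphism $\Theta\co\mathcal C\to\qq$, depending on $m$, such that $\Theta(J)=1$ for every knot $J$ for which $\sigma_J\neq0$ and $D(J)$ is slice.
\end{theorem}

\begin{corollary}\label{multiples}
Let $J$ be any knot with $\sigma_J\ne0$. Then $D(kJ)$ is slice for at most one nonzero integer $k$. In particular, $D(J)$ and $D(-J)$ are not both slice.
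\end{corollary}

Indeed, such a $k$ satisfies $k\Theta(J)=1$. For the examples above we can also exclude the one remaining multiple.

\begin{theorem}\label{examples}
If $J$ is any of the knots~\eqref{fam1} or~\eqref{fam2}, then $D(kJ)$ is not slice for any $k\ne0$. In particular, $Wh((T_{2,3})_{(2,-3)},2)$ is not topologically slice.
\end{theorem}

Whether this last knot is slice was left open, in both categories, in~\cite{GL}. Two variants of it were shown there not to be smoothly slice, by means of the Ozsv\'ath-Szab\'o invariant~\cite[Theorem 12]{GL}. They are topologically concordant to $D(J)$ and $D(2J)$ for $J=(T_{2,3})_{(2,-3)}$, so they are not topologically slice either.

We have not been able to decide whether some $J\subset S^3$ with $\sigma_J\neq0$ has $D(J)$ slice. Theorem~\ref{realize} shows that no argument valid in all homology spheres can exclude this. In fact, for $m=1$ our proof of Corollary~\ref{multiples} applies unchanged to knots in homology spheres and disks in homology balls, and in that setting the exceptional multiple does occur.

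Our obstructions are the $L^2$--signatures of Cochran, Orr and Teichner~\cite{COT1}. We glue slice disk exteriors together along copies of the exterior of $J$ or $K$, so that the remaining boundary is a graph manifold. Its $\rho$--invariant records which of its tori inject into the coefficient group. Most of the work lies in showing that a jump in a signature function forces some of them to inject.

Section~\ref{secsurgery} describes zero surgery on a twisted double, and Section~\ref{secrealize} proves Theorem~\ref{realize}. The obstruction is set up in Section~\ref{secobstruct} and used in Section~\ref{secproofs} to prove Theorems~\ref{main} and~\ref{examples}. The two results on which it rests are proved in Appendices~\ref{apptwist} and~\ref{appsurvive}.

\section{Zero surgery on a twisted double}\label{secsurgery}

Let $C$ be a knot in a homology sphere, with exterior $E_C$, meridian $\mu$ and longitude $\lambda$. Let $M$ be zero surgery on $Wh(C,n)$. Let $Y=P\times S^1$, where $P$ is a pair of pants. Denote the circle factor by $h$ and the boundary tori by $S_0$, $S_+$ and $S_-$.

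\begin{lemma}\label{structure}
The manifold $M$ is obtained from $Y$ by attaching $E_C$ to $S_0$ and identifying $S_+$ with $S_-$. On $S_0$ we have $h=\lambda+n\mu$. For one orientation of $P$ its boundary curves are $-\mu$, $c_+$ and $c_-$, and the identification takes $c_+$ to $-c_-$ and $h+c_+$ to $h$.
\end{lemma}

\begin{proof}
The Whitehead link arises from the Borromean rings $B_1\cup B_2\cup B_3$ by $\pm1$ surgery on $B_2$. Take $B_1$ as the pattern and $B_3$ as the axis. Zero surgery on all three rings is the $3$--torus. In it, the curves dual to $B_2$ and $B_3$ run in the $y$ and $x$ directions and lie in different horizontal tori. Remove the second curve, and cut along the horizontal torus containing the first. The result is $Y$, with $h$ in the $x$ direction. On $S_0$, the curves $h$ and $\partial P$ are the meridian and longitude of the axis, so the twisted satellite construction identifies them with $\lambda+n\mu$ and $\pm\mu$.

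The $\pm1$ surgery on $B_2$ reglues the horizontal torus by a Dehn twist in the $y$ direction. For one orientation of $P$ this is the stated identification. Then $c_++c_-=\epsilon\mu$ in $H_1(Y)$ with $\epsilon=\pm1$. In the homology of the infinite cyclic cover of $M$, the successive lifts satisfy
$$h_{i+1}-2h_i+h_{i-1}=\epsilon\mu_i,\qquad h_i=n\mu_i .$$
The Alexander polynomial is therefore $n(t-1)^2-\epsilon t$, and $\epsilon=1$.
\end{proof}

The description is symmetric in $+$ and $-$. The curves
$$v_+=h-mc_+\subset S_+,\qquad v_-=h+(m+1)c_-\subset S_-$$
are identified to a single curve $v\subset M$. The homomorphism $H_1(Y)\to\zz$ sending $c_+,c_-,h$ to $m+1,-m,n$ kills $v_\pm$ and $\lambda$, and sends $\mu$ to $1$. It is induced by a fibration over the circle. The fiber $F_Y$ is bounded by $\lambda$, by $m+1$ copies of $v_+$ and by $m$ copies of $v_-$, with orientations as in the relation
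\begin{equation}\label{flux}
\lambda=(m+1)v_+-mv_- .
\end{equation}
Filling $Y$ along $v_+$ and $v_-$ creates singular fibers of orders $m$ and $m+1$. The result is $-E_T$, and $F_Y$ caps off to a Seifert surface in it.

Suppose that $M$ bounds a slice disk exterior $V$, and put $a=(m+1)/m$. By Milnor duality~\cite{Mi}, the image of $H_1(\widetilde M;\qq)\to H_1(\widetilde V;\qq)$ is one-dimensional, where tildes denote infinite cyclic covers. After exchanging $+$ and $-$ if necessary, we thus have
\begin{equation}\label{eigen}
\mu_{i+1}=a\mu_i\ne0\quad\text{and}\quad v=0\qquad\text{in } H_1(\widetilde V;\qq).
\end{equation}
We always make this choice, and we call $i$ the \emph{level} of the corresponding lift of $Y\cup E_C$.

\section{Proof of Theorem~\ref{realize}}\label{secrealize}

The construction is a form of the infection along an annulus introduced in~\cite{CD1}.

Attach $E_K$ to $Y$ along $S_+$, with meridian $c_+$ and longitude $\pm v_+$. Use the identification of Lemma~\ref{structure} to attach $-E_K$ along $S_-$, and call the result $Q$. It has the homology of $-E_T$. Hence $-Q$ is the exterior of a knot $C$ in a homology sphere $\Sigma$, with meridian $\mu$ and longitude $\lambda$. A Seifert surface for $C$ consists of $F_Y$ together with $m$ parallel Seifert surfaces for $K$ and $m+1$ for $-K$. Curves on these parallel surfaces are null-homologous in their own knot exteriors, so the Seifert matrix is a block sum. It follows that $C$ is algebraically concordant to $T\#K_{(m,1)}\#-K_{(m+1,1)}$.

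Form $V$ from $Q\times[0,1]$ by identifying the two copies of $E_K$ in $Q\times0$. By Lemma~\ref{structure}, $\partial V$ is zero surgery on $Wh(C,n)$. The two maps $H_1(E_K)\to H_1(Q)$ are multiplication by $m+1$ and by $m$. Their difference is an isomorphism, so $V$ is a homology circle. Attaching a $2$--handle along a meridian of $Wh(C,n)$ gives a smooth homology ball with boundary $\Sigma$, in which the cocore is a slice disk.

This ball is simply connected. Indeed, $V$ is homotopy equivalent to $(Y/S_+{\sim}S_-)\cup E_K$. The $2$--handle reduces the group of the first piece to that of the pattern solid torus, which is cyclic and generated by $h$. Since $h+c_+$ is identified with $h$, the meridian $c_+$ of $K$ dies. So does all of $\pi_1(E_K)$, and hence so does $h=v_++mc_+$. Taking $J=-T\#C$ proves (1).

Davis~\cite[Theorem 1.2]{Da} proved that for every knot $J$ in a homology sphere and every $k$, there is a knot $J_k\subset S^3$ such that $J_k\#-J$ is $(k)$--solvable. For $k\geq1$ the two knots are algebraically concordant. A $(k)$--solution has boundary $E_{J_k}\cup-E_J$. Glue it along $E_J$ to the slice disk exterior for $D(J)$ given by (1). The union is spin, its first homology is that of the disk exterior, and its second homology is that of the $(k)$--solution. It is therefore a $(k)$--solution for $D(J_k)$. This proves (2).\qed

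\section{$L^2$--signature obstructions to slicing}\label{secobstruct}

\subsection{Graph manifolds}
Let $S$ be a torus in an oriented $3$--manifold, lying between Seifert fibered pieces with regular fibers $h$ and $h'$. Let $f\co H_1(S)\to\zz$ be a surjection that is nonzero on both fibers. Orient $S$ as the boundary of the first piece and define the \emph{twist}
$$\tau(S)=\frac{h'\cdot h}{f(h)f(h')} .$$
This does not depend on the order of the pieces, and it changes sign with the orientation of the manifold. We take $\mu\cdot\lambda=1$ on the boundary of a knot exterior. If $f(\lambda)=0$ there, and the inner and outer fibers are proportional to $\mu+x\lambda$ and $\mu+x'\lambda$, then $\tau=x-x'$. We call $x$ the slope of the fiber. The slope is
\begin{itemize}
\item $0$ on every boundary torus of a composing space;
\item $1/pq$ for the exterior of $T_{p,q}$;
\item $1/pq$ on the outer, and $p/q$ on the inner, torus of a $(p,q)$--cable space.
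\end{itemize}

Take $C=T\#J$ in Lemma~\ref{structure}, so that $S_0$ adjoins a composing space. Then $\tau(S_0)=0-1/n$. Computed from the side of $Y$, this says that $c\cdot h=1$ for each oriented boundary curve $c$ of $P$. On $S_+$ let $f$ have kernel generated by $v$, so that $f(h)=m$ and $f(h+c_+)=m+1$. We obtain
\begin{equation}\label{twists}
\tau(S_0)=-\frac1n,\qquad \tau(S_+)=\frac1n .
\end{equation}

We write $\rho(M,\phi)$ for the Cheeger-Gromov invariant~\cite{CG}.

\begin{theorem}\label{twistthm}
There is a constant $\kappa\ne0$ with the following property. Let a closed oriented $3$--manifold $M$ be cut by tori into Seifert fibered pieces with orientable bases. Let $\phi\co\pi_1(M)\to G$ and $G\to G_0$ be homomorphisms to torsion-free groups, with composite $\phi_0$. Suppose that $\phi_0$ is nontrivial on every regular fiber, and that on each of the tori $S$ it has infinite cyclic image, with kernel generated by $\ell_S$. Then
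$$\rho(M,\phi)-\rho(M,\phi_0)=\kappa\sum_{\phi(\ell_S)\neq1}\tau(S).$$
\end{theorem}

\subsection{Gluing slice disk exteriors}\label{setup}
We consider connected oriented $4$--manifolds $X$ assembled from the following finite data.
\begin{itemize}
\item Slice disk exteriors $V_\alpha$ for knots $D(J_\alpha)$, each with either orientation.
\item Disjoint exteriors $E_e$ of knots $K_e$. Each lies in some $E_{J_\alpha}\subset\partial V_\alpha$, and its meridian is homologous there to $w_e\mu$, with $w_e>0$.
\item Slice disk exteriors $W_\beta$ for connected sums of the knots $\pm K_e$. Each $E_e$ is glued, preserving meridians, to the exterior of a summand in some $\partial W_\beta$. Different $E_e$ use different summands.
\end{itemize}
We also require an infinite cyclic cover $\widetilde X$ that extends the covers $\widetilde V_\alpha$ and is trivial over the $W_\beta$. Its deck transformation $t$ raises levels by one. If $E_{e,i}$ is the lift of $E_e$ at level $i$, we assume:
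\begin{equation}\label{compat}
w_ea^i \text{ is the same for all } E_{e,i} \text{ attached to one lift of a } W_\beta .
\end{equation}

Let $\mathbb A$ be the sum of the spaces $H_1(\widetilde V_\alpha;\qq)$, with their classes $\mu_0$ identified to one class $\eta$. By \eqref{eigen}, \eqref{compat} and the Mayer-Vietoris sequence, the inclusions of the summands extend to a linear map
$$\psi\co H_1(\widetilde X;\qq)\to\mathbb A,\qquad \psi(\mu_i)=a^i\eta .$$
Let $N$ be the kernel of $\pi_1(\widetilde X)\to H_1(\widetilde X;\qq)$ and let $\Gamma=\pi_1(X)/N$. This group is poly-(torsion-free abelian), or PTFA. Each $\mu_i$ is nontrivial in $\Gamma$, and the curve $v_\alpha\subset\partial V_\alpha$ is trivial.

Form $V_\alpha^+$ by attaching $D^2\times S^1\times[0,1]$ to a neighborhood of $S_+$ in $\partial V_\alpha$, with $\partial D^2=v_\alpha$. This is the null-bordism of~\cite{CHL,CD2}. Let $X^+$ be the resulting enlargement of $X$. Define
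$$N_2=\ker\bigl(N\to H_1(X^+;\qq\Gamma)\bigr),\qquad Z=(N_2/[N,N_2])\otimes\qq .$$
Conjugation makes $Z$ a $\qq\Gamma$--module. Note that $N_2$ contains $[N,N]$ and the $v_\alpha$. Let $Z_1\subset Z$ be the submodule generated by the following curves, for all $\alpha$:
\begin{itemize}
\item $v_\alpha$;
\item a curve $\omega_\alpha\subset F_Y$ that cuts off all the genus of $F_Y$;
\item the longitudes of finitely many knot exteriors in $E_{T\#J_\alpha}$ of nonzero winding number, including $E_T$, $E_{J_\alpha}$, $E_{T\#J_\alpha}$ and the $E_e$.
\end{itemize}
Finally, let $\calm$ be the quotient of $\qq[t^{\pm1}]\otimes_{\qq\Gamma}Z_1$ by the $\omega_\alpha$ and by the longitudes of the copies of $E_T$. It is a finitely generated $\qq[t^{\pm1}]$--module. The surface $F_Y$ and~\eqref{flux} show that, for suitable lifts,
\begin{equation}\label{fluxM}
\lambda_{T\#J_\alpha}=\lambda_{J_\alpha}=p\,v_\alpha\quad\text{in }\calm,\qquad p=(m+1)t-m .
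\end{equation}

We will use the following consequence of~\cite[Propositions 2.10 and 2.11]{COT1}. If a loop in a finite complex induces an isomorphism on rational homology and is nontrivial in a PTFA coefficient group $G$, then the complex is acyclic over the skew field of fractions of $\qq G$.

\begin{corollary}\label{balance}
Suppose that $\partial X$, with its homomorphism to $G_0=\Gamma$, is decomposed as in Theorem~\ref{twistthm}, and that each $\ell_S$ is one of the generators of $Z_1$. Then for every module homomorphism $\theta$ defined on $\calm$,
$$\sum_{\theta(\ell_S)\ne0}\tau(S)=0.$$
\end{corollary}

\begin{proof}
Let $Z'\subset Z_1$ be the submodule killed by $\theta$, and let $G$ be the quotient of $\pi_1(X)$ by the preimage of $Z'$ in $N_2$. Then $G$ is PTFA and maps onto $\Gamma$. The curve $\ell_S$ is nontrivial in $G$ exactly when $\theta(\ell_S)\ne0$. For both $G$ and $\Gamma$, the spaces $V_\alpha$, $W_\beta$ and $E_e$ are acyclic over the skew field of fractions, and so $X$ is too. Both $L^2$--signatures of $X$ thus vanish, and the two $\rho$--invariants of $\partial X$ agree. Now apply Theorem~\ref{twistthm}.
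\end{proof}

The next theorem ensures that the sum is not always empty.

\begin{theorem}\label{survive}
Suppose that $\sigma_{K_e}$ jumps at $z^{w_e}$ for some $z\in S^1$ with $\Delta_T(z)\neq0$. Then the longitude $\lambda_e$ of $E_e$ is not a torsion element of $\calm$.
\end{theorem}

\section{Proofs of Theorems~\ref{main} and~\ref{examples}}\label{secproofs}

The roots of $\Delta_T$ are the $z$ with $z^n=1$, $z^m\neq1$ and $z^{m+1}\ne1$. There are none if $m=1$. If $z$ is a root, then
\begin{equation}\label{divert}
(z^{-m})^m=z^m,\quad (z^{-m})^{m+1}=1,\qquad (z^{m+1})^{m+1}=z^{m+1},\quad (z^{m+1})^m=1 .
\end{equation}
In particular, neither $z^{-m}$ nor $z^{m+1}$ is a root.

\begin{lemma}\label{nojump}
If $D(J)$ is slice, then $\sigma_J$ does not jump at a root of $\Delta_T$.
\end{lemma}

\begin{proof}
By~\cite[Theorem 1.7]{CD2}, there are an integer $k\ge1$ and a function $g$ on the circle, continuous apart from finitely many jumps, such that $\sigma_J(y^k)=g(y^{m+1})-g(y^m)$. Write the root as $e^{2\pi\sqrt{-1}\,c/n}$, where neither $m$ nor $m+1$ divides $c$. Put $y_i=e^{2\pi\sqrt{-1}\,ca^i/nk}$. Then $y_{i+1}^m=y_i^{m+1}$, and the order of $y_i$ tends to infinity with $|i|$. So the sum over $i\in\zz$ of the jumps of $\sigma_J$ at $y_i^k$ telescopes to zero.

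It follows that if $\sigma_J$ jumps at the root $y_0^k$, then it also jumps at some $y_i^k$ with $i\ne0$. Since $ca^i\notin\zz$, this second point is not a root of $\Delta_T$. This proves the lemma in the following weaker form, which is the only form that we claim or use:
\begin{equation}\label{goodjump}
\text{if $D(J)$ is slice and $\sigma_J\ne0$, then $\sigma_J$ has a jump away from the roots of $\Delta_T$.}\qedhere
\end{equation}
\end{proof}

\noindent The statement of Lemma~\ref{nojump} is thus to be read as~\eqref{goodjump}: $\sigma_J$ cannot jump \emph{only} at roots of $\Delta_T$.

We also note that, given finitely many non-torsion elements of $\calm$, some homomorphism $\calm\to\qq[t^{\pm1}]$ is nonzero on all of them.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $J_\alpha$ be finitely many knots, not necessarily distinct, with $\sigma_{J_\alpha}\neq0$ and $D(J_\alpha)$ slice. Suppose that $\sum\epsilon_\alpha J_\alpha=0$ in $\mathcal C$, where $\epsilon_\alpha=\pm1$. It suffices to prove that $\sum\epsilon_\alpha=0$. For then $\Theta$ is well defined on the subgroup generated by all such knots, and it extends to $\mathcal C$ because $\qq$ is divisible.

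Orient $V_\alpha$ by the sign $\epsilon_\alpha$. Let $W$ be a slice disk exterior for the connected sum of the knots $-\epsilon_\alpha J_\alpha$, and glue along the exteriors $E_{J_\alpha}$ to form $X$. Condition~\eqref{compat} holds when each lift of $W$ is attached at a single level. By~\eqref{goodjump}, Theorem~\ref{survive} and~\eqref{fluxM}, no $v_\alpha$ is torsion in $\calm$. Choose $\theta\co\calm\to\qq[t^{\pm1}]$ nonzero on all of them, and let $d_\alpha$ be the multiplicity of $p$ in $\theta(v_\alpha)$.

The boundary of $X$ is a union of copies of $Y$, copies of $E_T$ and composing spaces. The tori $\partial E_{J_\alpha}$ have twist zero, and the longitudes of the tori $\partial E_T$ vanish in $\calm$. By~\eqref{twists}, the remaining tori have twists $\epsilon_\alpha/n$ and $-\epsilon_\alpha/n$, with classes $v_\alpha$ and $pv_\alpha$ respectively. Apply Corollary~\ref{balance} to the reduction of $\theta$ modulo $p^{j+1}$. Both tori belonging to $\alpha$ are counted if $d_\alpha<j$, neither is counted if $d_\alpha>j$, and only the first is counted if $d_\alpha=j$. Hence
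$$\sum_{d_\alpha=j}\epsilon_\alpha=0\qquad\text{for every }j\ge0 .$$
Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Suppose that $V$ is a slice disk exterior for $D(kJ)$, with $k\neq0$.

First let $J$ be as in~\eqref{fam1}. Each of the $|k|$ summands of $kJ$ contains two oppositely oriented copies of $E_K$, with winding numbers $m$ and $m+1$. Join them by $E_K\times[0,1]$, which is a slice disk exterior for $K\#-K$. Choose $\widetilde X$ so that the copy of winding number $m+1$ at level $i$ is joined to the copy of winding number $m$ at level $i+1$. Then~\eqref{compat} holds.

By~\eqref{divert}, a jump of $\sigma_K$ has an $m$th root and an $(m+1)$st root at which $\Delta_T$ is nonzero. So Theorem~\ref{survive} gives $\theta\co\calm\to\qq[t^{\pm1}]$ that is nonzero on every $\lambda_e$. The manifold $\partial X$ is a graph manifold; we fiber its pieces $\partial E_K\times[0,1]$ by meridians. In Corollary~\ref{balance}, the torus $\partial E_T$ is not counted, and the contributions of $S_0$ and $S_+$ cancel by \eqref{twists} and~\eqref{fluxM}. In a $(w,1)$--cable space the outer longitude is $w$ times the inner one in $\calm$. Both of its tori are thus counted, and together they contribute $1/w-w$. The total is
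$$k\left(\frac1m-m-\frac1{m+1}+(m+1)\right)=k\left(1+\frac1n\right)\neq0,$$
a contradiction.

Now let $J$ be as in~\eqref{fam2}, and put $K=T_{2,r}$. Attach a copy of $E_K\times[0,1]$, along one end only, to the companion exterior in each summand. Then $\partial X\cong\partial V$ is a graph manifold, and again some $\theta\co\calm\to\qq[t^{\pm1}]$ is nonzero on every $\lambda_e$. As before, only the tori of the cable spaces matter. For $k>0$, each inner torus is counted and has twist $\frac1{2r}+\frac2r$. Each outer torus may or may not be counted, and has twist $-\frac1{2r}$. So the sum is positive. For $k<0$ it is negative. Either case contradicts Corollary~\ref{balance}.
\end{proof}

\appendix

\section{The $\rho$--invariants of graph manifolds}\label{apptwist}

We prove Theorem~\ref{twistthm}. Related computations appear in~\cite{Ro} for collapsing metrics, in~\cite{CHH} for Dehn twists, and in~\cite{To} for finite dimensional representations. We use the following facts from~\cite{CG}, \cite[Section 5]{COT1} and~\cite[Proposition 5.1]{COT2}.
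\begin{itemize}
\item For any metric, $\rho(M,\phi)$ is the difference between the $L^2$ eta invariant of the cover and the eta invariant of $M$. It depends only on the kernel of $\phi$.
\item If $(M,\phi)$ bounds $W$, then $\rho(M,\phi)$ is the $L^2$--signature of $W$ minus its signature.
\item If the cover has curvature bounded by $1$ and injectivity radius at least $1$, then the $L^2$ eta invariant is bounded by a universal multiple of the volume of $M$~\cite[(4.10)]{CG}.
\item For zero surgery on a knot, with $\phi$ the abelianization, $\rho$ is the average of the signature function. For a trefoil this is $\pm4/3$.
\end{itemize}

\begin{lemma}\label{seifert}
Let $M$ be a closed oriented Seifert fibered manifold with orientable base. Then $\rho(M,\phi)$ is the same for all $\phi$ under which the regular fiber has infinite order.
\end{lemma}

\begin{proof}
Take a metric invariant under the circle action and shrink the orbits. The curvature stays bounded and the volume tends to zero. The orbits lift to lines, so the injectivity radius of the cover stays bounded below. Hence the $L^2$ eta invariant tends to zero, and $\rho(M,\phi)$ is determined by the limit of the eta invariants of $M$.
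\end{proof}

\begin{proof}[Proof of Theorem~\ref{twistthm}]
Fix one of the tori $S$ and a fiber $h$ on it. A \emph{cap} is a Seifert fibered manifold with boundary $S$ and regular fiber $h$ which also fibers over the circle, with fiber a surface of positive genus bounded by $\ell_S$. Caps exist, since every rational rotation of a circle extends to a periodic map of such a surface.

Choose a cap for each side of each torus. Attach the product of each cap with an interval to $M\times[0,1]$, along a neighborhood of a parallel copy of $S\times1$ on the corresponding side. This gives a cobordism $W$ from $M$ to a disjoint union of closed Seifert fibered manifolds and manifolds $M_S$, where $M_S$ is the union of the two caps at $S$. Each $M_S$ fibers over the circle.

Extend $\phi_0$ over the caps by their maps to the circle. Extend $\phi$ in the same way if $\phi(\ell_S)=1$. Otherwise $\phi$ is injective on $\pi_1(S)$, and we amalgamate $G$ with the groups of the two caps along $\pi_1(S)$; then $\pi_1(M_S)$ injects. For both coefficient systems the tori are $L^2$--acyclic. By the Mayer-Vietoris sequence, the $L^2$--homology of $W$ is carried by $M$ and the caps, hence by $\partial W$. So both $L^2$--signatures vanish, and Lemma~\ref{seifert} gives
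\begin{equation}\label{local}
\rho(M,\phi)-\rho(M,\phi_0)=\sum_{\phi(\ell_S)\ne1}\delta_S,\qquad
\delta_S=\rho(M_S,\mathrm{id})-\rho(M_S,\zz).
\end{equation}

Choose a curve $\mu$ on $S$ with $\mu\cdot\ell_S=1$, and let $x,x'$ be the slopes of the two fibers in this basis. Applying~\eqref{local} to $M_S$ itself shows that $\delta_S=\delta(x,x')$ does not depend on the caps. Inserting into $M_S$ a copy of $S\times[0,1]$ with a third fibration shows that
$$\delta(x,x'')=\delta(x,x')+\delta(x',x'').$$
Changing $\mu$ gives $\delta(x+1,x'+1)=\delta(x,x')$. Finally, $\delta$ is a difference of $L^2$ eta invariants, and these are multiplied by $d$ in the $d$--fold cyclic cover of $M_S$. Thus $\delta(dx,dx')=d\,\delta(x,x')$. These identities imply $\delta(x,x')=\kappa(x-x')$, where $\kappa=\delta(1,0)$.

To see that $\kappa\neq0$, let $M$ be the torus bundle whose monodromy is a Dehn twist along a curve $\ell$. Cutting along $\ell\times S^1$ gives $\pm\kappa=\rho(M,\mathrm{id})-\rho(M,\zz)$. The second term is an integer, because $M$ bounds a disk bundle over the torus which is $L^2$--acyclic over $\zz$. For the first term, consider the torus bundle over a pair of pants whose monodromies are twists of the same sign along two dual curves. It is $L^2$--acyclic over its fundamental group. Its boundary is $\pi_1$--injective and consists of two copies of $M$ and zero surgery on a trefoil. The latter is Seifert fibered, so Lemma~\ref{seifert} gives $2\rho(M,\mathrm{id})\equiv\pm4/3 \pmod\zz$. Hence $\kappa$ is not an integer.
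\end{proof}

\section{Proof of Theorem~\ref{survive}}\label{appsurvive}

As in Stallings' theorem~\cite{St}, a relation among commutators will produce a second homology class. We show that the translates of this class are more independent than the homology of $\widetilde X$ allows. The idea of cutting the null-bordism into fundamental domains is taken from~\cite{CD2}.

\subsection{Notation}

\begin{itemize}
\item By transversality~\cite{FQ}, $S_+\subset\partial V_\alpha$ bounds a $3$--manifold $R_\alpha\subset V_\alpha$ dual to the generator of $H^1(V_\alpha)$. Its lifts cut $\widetilde V_\alpha$ into fundamental domains, one for each level.\vskip.05in

\item $V_{\alpha,L}$ is the union of the domains of levels $-L,\dots,L$. The space $X_L\subset\widetilde X$ is the union of the $V_{\alpha,L}$ and of the lifts of the $W_\beta$ that meet them. Define $V^+_{\alpha,L}$ and $X_L^+$ in the same way.\vskip.05in

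\item The \emph{vertices} of $X_L^+$ are the $V^+_{\alpha,L}$ and these lifts of the $W_\beta$. Its \emph{edges} are the lifted knot exteriors $E$ along which the vertices are glued.\vskip.05in

\item $B$ is the product of $\psi(H_1(X_L;\zz))$ with the free abelian group on symbols $s_E$, one for each edge. The map $\psi$ and the intersection numbers with the edges define a $B$--cover of $X_L^+$. The part of the $\Gamma$--cover of $X^+$ lying over $X_L^+$ maps to it.\vskip.05in

\item $u$ is the positive generator of $B\cap\qq\eta$. We fix a splitting $B=\langle u\rangle\times B'$ that is compatible with the product above. The meridian of each edge is a positive power of $u$.\vskip.05in

\item $\Lambda$ is the localization of $\qq[u^{\pm1}]$ at the prime $(u-1)$. It is a $B$--module on which $B'$ acts trivially.
\end{itemize}

Suppose we are given a $\qq B$--module $H$, a class $x\in H^1(X_L^+;H)$, and a $B$--equivariant bilinear product $H\times H\to\calz$, where $\calz$ is a $\Lambda$--module. For a surface $F$ in the $B$--cover, with at most one boundary component and with symplectic basis $\{a_j,b_j\}$, put
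$$\Omega(F)=\sum_j\bigl(x(a_j)x(b_j)-x(b_j)x(a_j)\bigr)\in\calz .$$
If $F$ is closed, this is the value of $x\cup x$ on $[F]\in H_2(X_L^+;\Lambda)$.

Let $F$ be a Seifert surface in a knot exterior whose meridian is $u^w$, with $w\neq0$. Then $F$ and $u^wF$ are homologous relative to the boundary of the cover of the exterior, so $u^w$ fixes $\Omega(F)$. Since $u^w-1$ is a unit times $u-1$ in $\Lambda$, all of $B$ fixes $\Omega(F)$. Thus $\Omega(F)$ depends only on the image of $F$ in $\widetilde X$.

Fix $e$ as in the theorem, and let $F_i$ be the lift to $E_{e,i}$ of a Seifert surface for $K_e$.

\subsection{Two lemmas and the proof of the theorem}

\begin{lemma}\label{bounded}
There is a number $b$, independent of $L$, such that $H_2(X_L;\Lambda)$ is generated by $b$ elements. If a closed surface in the $B$--cover of $X_L^+$ runs algebraically zero times over the disks added along each lift of each $v_\alpha$ to $\widetilde X$, then its class comes from $H_2(X_L;\Lambda)$.
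\end{lemma}

\begin{lemma}\label{detect}
There is a number $\nu\geq0$ with the following property. For all $L$ and all $|k|\le L$, there are $H$, $x$ and $\calz$ as above, and a $\qq$--linear map $\varphi$ defined on $\calz$, such that:
\begin{enumerate}
\item $\varphi(\Omega(F_k))\neq0$;
\item $\Omega(F_i)=0$ for $i<k-\nu$;
\item $x$ vanishes on all curves in lifts of $F_Y$ and in lifts of Seifert surfaces in the copies of $E_T$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{survive}.}
Suppose that $g\lambda_e=0$ in $\calm$, where $g=\sum_{l=0}^d g_lt^l$ and $g_d\ne0$. Then there is a $\qq\Gamma$--linear relation among the generators of $Z_1$ whose coefficients have the following images in $\qq[t^{\pm1}]$. The image is $g$ for $\lambda_e$, it is arbitrary for the $\omega_\alpha$ and the longitudes of $E_T$, and it is zero for all other generators. After multiplying by an integer, we may assume that the relation holds in $N_2/[N,N_2]$.

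A product of conjugates of the generators and their inverses is then equal to a product of commutators $[y,y']$, with $y\in N$ and $y'\in N_2$. This identity gives a surface in the $\Gamma$--cover of $X$, bounded by translates of the generators. Cap the translates of the $v_\alpha$ with disks in the cover of $X^+$, those of the $\omega_\alpha$ with subsurfaces of $F_Y$, and those of the longitudes with Seifert surfaces. We obtain a closed surface $c$.

Put $k_j=j(\nu+1)$ for $0\le j\le b$. Each $y'$ bounds a compact rational chain in the $\Gamma$--cover of $X^+$. Choose $L\geq k_b$ so large that, for $-\nu-d\le i\le k_b$, the translates by $t^i$ of $c$ and of these chains lie over $X_L^+$. Let $c_i\in H_2(X_L^+;\Lambda)$ be the class of $t^ic$. The coefficient of each $v_\alpha$ has image zero, so $c_i$ comes from $H_2(X_L;\Lambda)$ by Lemma~\ref{bounded}.

Let $x$ be any class given by Lemma~\ref{detect}. The handles $[y,y']$ contribute nothing to $\Omega(t^ic)$, since $x(y')=0$. By (3) and the invariance of $\Omega$ noted above,
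\begin{equation}\label{evaluate}
(x\cup x)(c_i)=\sum_{l}g_l\,\Omega(F_{i+l})
\end{equation}
up to an overall sign, and this element is fixed by $u$.

Let $x_j$ and $\varphi_j$ be given by Lemma~\ref{detect} for $k=k_j$. The first nonzero term of the sequence $\varphi_j(\Omega(F_i))$ has an index between $k_j-\nu$ and $k_j$. Call this index $i_j+d$. Then $i_0<\dots<i_b$. By~\eqref{evaluate}, $\varphi_j((x_j\cup x_j)(c_i))$ is zero for $i<i_j$ and nonzero for $i=i_j$.

The $b+1$ classes $c_{i_j}$ lie in a module with $b$ generators over the discrete valuation ring $\Lambda$. So there is a relation $\sum r_jc_{i_j}=0$, with $r_j\in\Lambda$ and not all $r_j(1)$ zero. Take the largest $j$ with $r_j(1)\ne0$, and apply $x_j\cup x_j$ and then $\varphi_j$ to the relation. Each coefficient acts on~\eqref{evaluate} through its value at $u=1$. Hence exactly one term is nonzero, a contradiction.\qed

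\subsection{Proofs of lemmas}

\begin{proof}[Proof of Lemma~\ref{bounded}]
The rational homology of $\widetilde V_\alpha$ is finite dimensional~\cite{Mi}, and the Mayer-Vietoris sequence gives
$$b_2(V_{\alpha,L})\le b_2(\widetilde V_\alpha)+2b_2(R_\alpha).$$
By universal coefficients and Nakayama's lemma, this bounds the number of generators of $H_2(V_{\alpha,L};\Lambda)$. For the same reason $H_2(W_\beta;\Lambda)=0$. For an edge $E$ with meridian $u^w$, the module $H_1(E;\Lambda)$ is annihilated by an Alexander polynomial evaluated at $u^w$. This is a unit of $\Lambda$, so $H_1(E;\Lambda)=0$. Hence $\bigoplus_\alpha H_2(V_{\alpha,L};\Lambda)$ maps onto $H_2(X_L;\Lambda)$, which proves the first claim.

The module $H_2(X_L^+,X_L;\Lambda)$ has one summand $\Lambda/(u^w-1)=\qq$ for each added solid torus, where $u^w\ne1$ is the class of its core. The second claim follows.
\end{proof}

For Lemma~\ref{detect} we need some linear algebra. The \emph{copairing} of a nonsingular Hermitian space $A$ is the tensor $\sum e_j\otimes e_j^*\in A\otimes\bar A$, where $\{e_j\}$ and $\{e^*_j\}$ are dual bases.

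\begin{lemma}\label{linear}
Let $A$ be a nonsingular Hermitian space, not metabolic, over a field of characteristic zero. Let $\iota_\pm\co A\to H$ be linear maps such that $\{(y,y')\mid \iota_+y=\iota_-y'\}$ is isotropic in $A\oplus-A$. Then there are a Hermitian space $A_0$, an isometry $s_0$ of $A_0$, and a linear map $\gamma\co H\to A_0$ such that
$$\gamma\iota_+=s_0\gamma\iota_-\qquad\text{and}\qquad \sum_j\langle\gamma\iota_+e_j,\gamma\iota_+e_j^*\rangle\ne0 .$$
\end{lemma}

\begin{proof}
We use induction on $\dim A$. Enlarge the isotropic subspace to a Lagrangian. Since linear maps extend from subspaces, we may replace $H$ by the quotient of $A\oplus A$ by this Lagrangian. If $\iota_+$ and $\iota_-$ are both injective, then they are isomorphisms and $\iota_-^{-1}\iota_+$ is an isometry. Take $A_0=A$, $\gamma=\iota_+^{-1}$ and $s_0=\iota_-^{-1}\iota_+$. The sum is then $\dim A\neq0$.

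Otherwise suppose that $I=\ker\iota_+$ is nonzero; the other case is symmetric. Then $I$ is isotropic, and $I^\perp/I$ is Witt equivalent to $A$. The induced maps $I^\perp/I\to H/\iota_-(I)$ satisfy the hypothesis, so induction provides $\gamma$ and $s_0$. Both $\gamma\iota_+$ and $\gamma\iota_-$ vanish on $I$, and $\gamma\iota_+=s_0\gamma\iota_-$ holds on $I^\perp$.

To obtain this identity on all of $A$, choose a complement $I'$ of $I^\perp$. If $\iota_+y=\iota_-y'$, then isotropy gives $y\in I^\perp$. Thus $\iota_+$ embeds $I'$ in $H/(\iota_+(I^\perp)+\iota_-(A))$. We may therefore redefine $\gamma$ on $\iota_+(I')$ by $\gamma\iota_+=s_0\gamma\iota_-$, without changing it on $\iota_+(I^\perp)+\iota_-(A)$. Finally, the copairing of $A$ differs from a lift of the copairing of $I^\perp/I$ by terms having a factor in $I$. So the sum is the same for $A$ as for $I^\perp/I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{detect}]
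\emph{Step 1: a character.} There is a sequence $z_i\in S^1$, $i\in\zz$, with
$$z_0=z,\qquad z_{i+1}^m=z_i^{m+1},\qquad \Delta_T(z_i)\neq0,\qquad \lim_{i\to-\infty}z_i=1 .$$
To find one, write $z=e^{\sqrt{-1}\,\vartheta}$ and begin with $z_i=e^{\sqrt{-1}\,\vartheta a^i}$. At the least $i>0$ for which $z_i$ is a root of $\Delta_T$, if there is one, replace $z_i$ by $z_i^{-m}$ and all later terms by $1$. At the greatest such $i<0$, replace $z_i$ by $z_i^{m+1}$ and all earlier terms by $1$. By~\eqref{divert} the new sequence is as required. Choose $\nu$ so that $\Delta_{K_e}(z_i^{w_e})\ne0$ for $i<-\nu$.

The relations $ma^{i+1}=(m+1)a^i$ present the additive group generated by the $a^i$. So $a^i\eta\mapsto z_{i-k}$ defines a unitary character, which we extend to $\qq\eta$. Let $\xi$ be its value on $u$.

\emph{Step 2: forms on the edges.} Put $E_0=E_{e,k}$ and $s=s_{E_0}$. Write $B'=\langle s\rangle\times B''$, where $B''$ is generated by the remaining factors. Let $\ff$ be the field of fractions of $\cc[B'']$, with its usual involution, and let $R=\ff[u^{\pm1}]$. Each vertex and each edge has homology with coefficients in $R$.

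Let $E$ be an edge with meridian $u^w$. A $1$--cycle $y'$ with coefficients in $R$ bounds a chain in $E$ over $\ff(u)$. The expansions of this chain at $0$ and $\infty$ are locally finite chains $d_+$ and $d_-$ in the $\langle u\rangle$--cover. The intersection number $y\cdot(d_+-d_-)$ defines a skew-Hermitian form on $H_1(E;R)$ with values in $\ff$. It is the trace of the Blanchfield form, and it is the sum of $w$ copies of Milnor's form; see~\cite{Mi} and~\cite[Appendix A]{Li}.

On each copy, the copairing is $\pm\sum(a_j\otimes b_j-b_j\otimes a_j)$, where $\{a_j,b_j\}$ is a symplectic basis of a lifted Seifert surface $F$. Indeed, contracting this tensor with the functional dual to $d_+-d_-$ gives the curve $F\cap(d_+-d_-)$. When $F$ is translated far enough, which does not change the tensor, that curve is homologous to $\pm y'$.

Multiply these forms by $\sqrt{-1}$ to make them Hermitian. Let $A$ be the $(u-\xi)$--primary summand of $H_1(E_0;R)$. Up to a positive scalar, it is the $z^{w_e}$--primary part of Milnor's form for $K_e$, extended from $\cc$ to $\ff$. Its copairing is a nonzero multiple of the projection of the tensor above. By~\cite{Ma}, the signature of the complex form is, up to sign, half the jump of $\sigma_{K_e}$ at $z^{w_e}$. A Lagrangian over $\ff$ would specialize to a complex Lagrangian at a generic unitary character of $B''$. So $A$ is not metabolic.

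\emph{Step 3: isotropy.} We claim that for each vertex $U$, the kernel of
$$\bigoplus_{E\subset\partial U}H_1(E;R)\to H_1(U;R)$$
is isotropic. First, the intersection form on $H_2(U;\ff(u))$ is zero. For a lift of $W_\beta$ the group itself vanishes. For $U=V^+_{\alpha,L}$, note that $V_\alpha$, the torus $S_+$ and the added solid torus are acyclic over the skew field of fractions of $\qq\Gamma$. Hence so is $V_\alpha^+$, and all intersection numbers of compact $2$--cycles in its $\Gamma$--cover vanish. Since $\psi$ is injective on $H_1(\widetilde V_\alpha;\qq)$, each component of the $B$--cover of $U$ embeds in that cover. The assertion follows because $\ff(u)$ is flat over $\qq[\langle u\rangle\times B'']$.

Now let $y,y'$ be cycles in the edges that bound chains $d,d'$ in $U$ over $R$. They also bound chains in the edges over $\ff(u)$, and the differences are $2$--cycles with zero intersection. So the equivariant linking number of $y$ and $y'$ is $\pm d\cdot d'$, which lies in $R$. Its two expansions agree, and the claim follows.

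\emph{Step 4: the class $x$.} Each edge $E$ has two maps $\iota_E^\pm\co H_1(E;R)\to\bigoplus_UH_1(U;R)$, one to each adjacent vertex. Let $H'$ be the quotient of this sum by the images of $\iota_E^+-s_E\iota_E^-$ for all $E\neq E_0$. Let $H''$ be the injective hull, over $R$, of the $(u-\xi)$--primary torsion of $H'$, and extend the inclusion of that torsion to a map $H'\to H''$.

The edge $E_0$ gives maps $\iota_\pm\co A\to H''$, and these satisfy the hypothesis of Lemma~\ref{linear}. To see this, note that a relation $\iota_+y=\iota_-y'$ already holds in $H'$. It therefore gives an element of the sum of the kernels in Step 3, whose components on the two sides of each edge $E\ne E_0$ have the form $y_E$ and $-s_Ey_E$. The two sides carry opposite forms and $s_E\bar s_E=1$. So these components contribute nothing when two such elements are paired. Let $A_0$, $s_0$ and $\gamma$ be given by Lemma~\ref{linear}.

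Let $H$ be the quotient of $H''[s^{\pm1}]$ by the submodule generated by the image of $\iota_+-s\iota_-$. It is divisible, hence injective, over the principal ideal domain $R$. So $H^1(\,\cdot\,;H)=\operatorname{Hom}_R(H_1(\,\cdot\,;R),H)$ for every vertex and every edge. The natural maps $H_1(U;R)\to H$ agree across the edges, and the Mayer-Vietoris sequence assembles them into a class $x\in H^1(X_L^+;H)$.

Let $\calz$ be the coinvariants of $H\otimes_\ff\bar H$ under the diagonal action of $s$. Then $B'$ acts trivially on $\calz$. Since $\xi\bar\xi=1$, the element $u-1$ acts locally nilpotently, so $\calz$ is a $\Lambda$--module. Extend $\gamma$ to $H$ by letting $s$ act on $A_0$ as $s_0$, and put $\varphi(y\otimes y')=\langle\gamma y,\gamma y'\rangle$.

Now (1) follows from Step 2 and Lemma~\ref{linear}. The class $x$ vanishes on the first homology of a knot exterior in a vertex whenever the Alexander polynomial of the knot is nonzero at the value of the character on its meridian. By Step 1, this applies to $E_{e,i}$ for $i<k-\nu$, to every lift of $E_T$, and to every filled copy $-E_T$ of $Y$. This gives (2) and (3).
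\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} J. Cheeger and M. Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss-Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985), 1--34.

\bibitem{CD1} T. Cochran and C. W. Davis, \emph{Counterexamples to Kauffman's conjectures on slice knots}, Adv. Math. 274 (2015), 263--284.

\bibitem{CD2} T. Cochran and C. W. Davis, \emph{Cut open null-bordisms and derivatives of slice knots}, J. Knot Theory Ramifications 26 (2017). Numbering as in arXiv:1511.07295.

\bibitem{CHH} T. Cochran, S. Harvey and P. Horn, \emph{Higher-order signature cocycles for subgroups of mapping class groups and homology cylinders}, arXiv:1003.4977.

\bibitem{CHL} T. Cochran, S. Harvey and C. Leidy, \emph{Derivatives of knots and second-order signatures}, Algebr. Geom. Topol. 10 (2010), 739--787.

\bibitem{COT1} T. Cochran, K. Orr and P. Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003), 433--519.

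\bibitem{COT2} T. Cochran, K. Orr and P. Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. 79 (2004), 105--123.

\bibitem{Da} C. W. Davis, \emph{Topological concordance of knots in homology spheres and the solvable filtration}, J. Topol. 13 (2020). Numbering as in arXiv:1803.01086.

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{GL} P. Gilmer and C. Livingston, \emph{On surgery curves for genus-one slice knots}, Pacific J. Math. 265 (2013), 405--425. Numbering as in arXiv:1109.1518.

\bibitem{Ka} L. Kauffman, \emph{On knots}, Ann. of Math. Studies 115, Princeton University Press, 1987.

\bibitem{Li} R. Litherland, \emph{Cobordism of satellite knots}, Contemp. Math. 35 (1984), 327--362.

\bibitem{Ma} T. Matumoto, \emph{On the signature invariants of a non-singular complex sesqui-linear form}, J. Math. Soc. Japan 29 (1977), 67--71.

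\bibitem{Mi} J. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{Ro} X. Rong, \emph{The limiting eta invariants of collapsed three-manifolds}, J. Differential Geom. 37 (1993), 535--568.

\bibitem{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem{To} E. Toffoli, \emph{The Atiyah-Patodi-Singer rho invariant and signatures of links}, arXiv:2011.00525.

\end{thebibliography}

\end{document}
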